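\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HOM}{\mathcal H\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Des}{Des}

\begin{document}
\title{Frobenius bimodules, sheaf bimodules, and gluing}
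\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Frobenius bimodules between noncommutative spaces given by module-finite algebras on quasi-compact separated algebraic spaces. They are exactly the sheaf bimodules that are locally projective on each side and have isomorphic left and right duals. Pappacena obtained this description for faithful right localizing bimodules between noetherian schemes, and asked whether it holds without those conditions on the bimodule. We deduce it from a characterization of locally projective sheaf bimodules by chains of four adjoint functors. We also answer his two questions on gluing: the noetherian hypothesis is unnecessary, and gluing extends to infinite open covers of noetherian spaces, but not to infinite weakly open covers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two natural ways to make a vector bundle two-sided. One is geometric: following Van den Bergh \cite{VdB}, take a sheaf on $X\times Y$ whose support is finite over both factors and whose two direct images are locally free. The other is categorical: following Pappacena \cite{Pa}, take a functor $\Mod X\to\Mod Y$ whose left and right adjoints exist and are isomorphic. The first kind of object, a locally free \emph{sheaf bimodule}, can be computed with. The second, a \emph{Frobenius bimodule}, makes sense for any noncommutative spaces, that is, for any Grothendieck categories. This paper determines how the two notions are related, and to what extent the second is local.

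Both problems are taken up in \cite{Pa}. Theorem 6.7 of that paper says that a Frobenius bimodule $(F,G)$ between separated noetherian schemes is a sheaf bimodule, provided that $F$ and $G$ are faithful and $(F,G)$ is right localizing. The last condition forces the support to be the graph of a map of point sets, so it excludes multivalued correspondences. Whether the conclusion holds in general is asked in \cite[Section 6]{Pa}. Theorem 8.3 of \cite{Pa} glues two faithful right localizing bimodules between noetherian spaces. Remark 8.6 there asks whether infinitely many can be glued, and whether the spaces must be noetherian.

Several later results bear on the first problem. Nyman \cite{Ny} showed that an exact functor between categories of quasi-coherent sheaves on quasi-compact separated schemes is given by a quasi-coherent kernel, if it commutes with sums. This does not address the finiteness of the kernel or of its support. Such finiteness is known for linear exact functors between categories of coherent sheaves. It is due to Canonaco and Stellari \cite[Section 5]{CS} for twisted smooth projective varieties, and appears in \cite[Tag 0FZN]{St} for separated schemes of finite type over a noetherian ring; see \cite{Pe} for related results on stacks. For linear functors between such schemes, an answer to Pappacena's question can be extracted from these results. Without a noetherian base ring, the results we know of concern equivalences. The closest are those of Calabrese and Groechenig \cite{CG}, for twisted sheaves on quasi-compact separated algebraic spaces, and of Burban and Drozd \cite{BD}, for coherent algebras on separated noetherian schemes.

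Our main result, Theorem \ref{main}, applies to arbitrary module-finite algebras on quasi-compact separated algebraic spaces. It uses no chain condition and no base ring. It says that $F$ belongs to a chain of adjoints $L\dashv F\dashv G\dashv G'$ if and only if $F$ is tensoring with a sheaf bimodule that is locally projective on each side. The support is then integral over both factors, and $F$ is Frobenius if and only if the two duals of the bimodule are isomorphic. Thus \cite[Theorem 6.7]{Pa} holds with the words ``right localizing,'' ``faithful'' and ``noetherian'' all deleted, and with noncommutative coefficients.

The paper is organized as follows. Section 2 fixes terminology and attaches a kernel to a functor, by the method of \cite{VdB, Ny}. Section 3 proves the finiteness theorem on which the rest depends (Theorem \ref{support}). The idea of combining base change of categories with Rydh's criterion for integrality is taken from \cite{CG}. The new ingredient is a finitely generated module that both counts the points in the fibers of the support and shows that its projection is closed. Section 4 contains the main theorem. Section 5 gives applications, among them a Morita theorem without noetherian hypotheses. It also shows that separatedness is needed: on a nonseparated curve there are Frobenius bimodules that come from no finite correspondence.

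Section 6 treats gluing for general noncommutative spaces. Theorem \ref{gluing} applies to finite covers of any space and to arbitrary open covers of noetherian spaces, under the same stability hypothesis as in \cite{Pa}. It gives a necessary and sufficient condition for the glued functor to be Frobenius. Examples show that this condition is not automatic, and that gluing fails for general infinite covers. An appendix contains a global form of a theorem of Gruson. The theorems of \cite{Pa} are not used in any proof.

\section{Noncommutative spaces and kernels}

\subsection{Spaces and bimodules}
A \emph{space} $X$ is a Grothendieck category $\Mod X$. A functor between spaces is \emph{cocontinuous} if it preserves colimits, or equivalently if it has a right adjoint. A \emph{Frobenius bimodule} is a pair of functors $F:\Mod X\to\Mod Y$ and $G:\Mod Y\to\Mod X$ with $G$ both left and right adjoint to $F$. We then call $F$ \emph{Frobenius}. The bimodule is \emph{right localizing} if $FG$ maps each localizing subcategory of $\Mod Y$ into itself.

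\begin{defn}
A functor between spaces is \emph{biprojective} if it has a left adjoint and a cocontinuous right adjoint.
\end{defn}

Frobenius functors are biprojective. Between module categories of rings, the biprojective functors are given by the bimodules that are finitely generated projective on each side.

\subsection{Module-finite algebras}
From here through Corollary \ref{monadic}, $X$ and $Y$ are quasi-compact separated algebraic spaces. We let $\A$ and $\B$ be quasi-coherent algebras over $\O_X$ and $\O_Y$, of finite type as modules. We write $\Mod\A$ for the Grothendieck category of quasi-coherent right $\A$-modules. Products of algebraic spaces are over $\Z$ unless marked otherwise.

A \emph{chart} of $X$ is an \'etale morphism $u:U\to X$ with $U$ affine. Since $X$ is separated, every morphism from an affine scheme to $X$ is affine. Hence $u_*:\Mod\A(U)\to\Mod\A$ is faithful and preserves all limits and colimits. Charts of $Y$ are written $v:V\to Y$.

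We use the following facts, in which $Z$ is a quasi-compact separated algebraic space.
\begin{enumerate}
\item[(F1)] A quasi-coherent sheaf on $Z$ is the directed union of its quasi-coherent subsheaves of finite type \cite[Proposition 5.7.8]{RG}. The same then holds for $\A$-modules.
\item[(F2)] $Z$ has a dense open subspace that is a scheme \cite[Tag 06NH]{St}.
\item[(F3)] Quasi-coherent cohomology on $Z$ is computed by the \v Cech complex of any surjective chart, and vanishes above a fixed degree \cite[Tag 072B]{St}. If it vanishes in all positive degrees, then $Z$ is affine \cite[Tag 07V6]{St}.
\item[(F4)] A morphism of algebraic spaces is integral if and only if it is separated and universally closed and has affine fibers \cite[Theorem 8.5]{Ry}.
\end{enumerate}

\subsection{Kernels}
An \emph{$\A,\B$-kernel} is a quasi-coherent $\O_{X\times Y}$-central $pr_1^*\A,pr_2^*\B$-bimodule $\E$. It defines a functor $\Mod\A\to\Mod\B$ by
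\[M\otimes_\A\E=pr_{2*}(pr_1^*M\otimes_{pr_1^*\A}\E).\]
If $\E$ is of finite type over $\O_{X\times Y}$, its \emph{support} is the closed subspace $W$ defined by its annihilator. We then regard $\E$ as a sheaf on $W$, and write $\alpha:W\to X$ and $\beta:W\to Y$ for the projections.

\begin{defn}
A \emph{sheaf bimodule} is a kernel $\E$ of finite type for which $\alpha$ and $\beta$ are affine. It is \emph{locally projective on the left} if $\E(U\times Y)$ is a finitely generated projective left $\A(U)$-module for every chart $U$. It is \emph{locally projective on the right} if the same holds for each right $\B(V)$-module $\E(X\times V)$.
\end{defn}

For structure sheaves of noetherian schemes this is \cite[Definition 6.2]{Pa}. We say ``finite type'' instead of ``coherent'' because $X\times Y$ need not be noetherian even then.

The next lemma is due to Van den Bergh \cite{VdB} and Nyman \cite{Ny} for structure sheaves of schemes. The same argument works here.

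\begin{lemma}\label{kernel}
Let $F:\Mod\A\to\Mod\B$ be cocontinuous.
\begin{enumerate}
\item There is a kernel $\E_F$ with isomorphisms
\begin{equation}\label{eq:watts}
P\otimes_{\A(U)}\E_F(U\times V)\cong F(u_*P)(V),
\end{equation}
natural in the charts $U,V$ and the $\A(U)$-module $P$.
\item If $F$ is exact, then $F\cong-\otimes_\A\E_F$.
\item The assignment $\E\mapsto-\otimes_\A\E$ is fully faithful on kernels.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E(U,V)$ be the $\A(U),\B(V)$-bimodule $F(u_*\A(U))(V)$. The functor $P\mapsto F(u_*P)(V)$ is cocontinuous. By the Eilenberg--Watts theorem it is isomorphic to $-\otimes_{\A(U)}E(U,V)$, by the map $p\otimes e\mapsto F(u_*\lambda_p)(e)$, where $\lambda_p(a)=pa$.

A morphism of charts $U'\to U$ induces a map $E(U,V)\to E(U',V)$ compatible with this formula. Taking $P=\A(U')$ shows that $\O(U')\otimes_{\O(U)}E(U,V)\to E(U',V)$ is bijective. The corresponding statement in $V$ holds by quasi-coherence. By \'etale descent, the $E(U,V)$ are the sections of a kernel $\E_F$.

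(2) Let $U$ be a surjective chart, and let $u':U'=U\times_XU\to X$. An $\A$-module $M$ is the equalizer of $u_*u^*M\rightrightarrows u'_*u'^*M$. So $F(M)(V)$ is the equalizer of
\[M(U)\otimes_{\A(U)}\E_F(U\times V)\rightrightarrows M(U')\otimes_{\A(U')}\E_F(U'\times V),\]
which is $(M\otimes_\A\E_F)(V)$.

(3) For any kernel $\E$ we have $(u_*P\otimes_\A\E)(V)=P\otimes_{\A(U)}\E(U\times V)$, because $u$ is affine. Evaluating a natural transformation at the modules $u_*\A(U)$ therefore gives a morphism of kernels, and every morphism of kernels is recovered in this way. These values determine the transformation on every $u_*P$. They then determine it everywhere, since $M\otimes_\A\E\to u_*u^*M\otimes_\A\E$ is monic for a surjective chart.
\end{proof}

\section{The support of a kernel}

In this section we show that a finiteness condition on $F$ forces the support of $\E_F$ to be integral over $Y$. Exactness of $F$ is not required.

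\begin{thm}\label{support}
Let $F:\Mod\A\to\Mod\B$ be cocontinuous, and suppose that it takes modules of finite type to modules of finite type. Then $\E=\E_F$ is of finite type, and $\beta:W\to Y$ is integral with finite fibers.
\end{thm}

\begin{proof}
Fix a chart $V=\Spec B$ of $Y$.

\emph{Step 1: $\E$ is of finite type.} The graph $U\to X\times U$ of a chart is a closed immersion. Hence the $\O(U)$-linear map $\A\otimes_\Z\O(U)\to u_*\A(U)$ is an epimorphism. Applying $F$ gives a surjection of $\O(U)\otimes_\Z B$-modules
\[F(\A)(V)\otimes_\Z\O(U)\longrightarrow\E(U\times V).\]
The module $F(\A)(V)$ is finitely generated over $\B(V)$, hence over $B$. This proves the claim.

\emph{Step 2: an auxiliary functor.} Let $R$ be a commutative $B$-algebra, and let $\A_R$ be the pullback of $\A$ to $X_R=X\times\Spec R$. An $\A_R$-module $M$ is the same as an $\A$-module with an action of $R$. So $F(M)(V)$ is a module over $R\otimes_\Z B$, and we can define
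\[h:\Mod\A_R\to\Mod R,\qquad h(M)=F(M)(V)\otimes_{R\otimes_\Z B}R.\]
This functor has three properties.

(a) It is $R$-linear and cocontinuous. Thus $h(M\otimes_RN)\cong h(M)\otimes_RN$ for every $R$-module $N$.

(b) If $M$ is of finite type, then $h(M)$ is finitely generated. Indeed, by (F1) and quasi-compactness, $M$ is a quotient of $C\otimes_\Z R$ for an $\A$-module $C$ of finite type, and $h(C\otimes_\Z R)=F(C)(V)\otimes_BR$.

(c) Let $\Omega$ be an algebraically closed field over $R$, and let $z:\Spec\Omega\to X_R$ be an $R$-morphism. Then $h(z_*z^*\A_R)$ is the fiber of $\E$ at the image of $z$ in $X\times Y$. To see this, lift $\Spec\Omega\to X$ to a chart $U$. As an $\A$-module, $z_*z^*\A_R$ is $u_*(\Omega\otimes_{\O(U)}\A(U))$, with $R$ acting through $\Omega$. So \eqref{eq:watts} gives
\[h(z_*z^*\A_R)=\Omega\otimes_{\O(U)\otimes_\Z B}\E(U\times V).\]

\emph{Step 3: $\beta$ is universally closed.} Let $Z$ be a closed subspace of $W\times_Y\Spec R\subseteq X_R$. Put $\A_Z=\A_R\otimes\O_Z$ and $N=h(\A_Z)$. By (b), $N$ is a finitely generated $R$-module.

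Let $\Omega$ be as in (c), and let $z_1,\dots,z_n$ be distinct $\Omega$-points of $Z$ over $R$. They are sections of the separated morphism $Z_\Omega\to\Spec\Omega$, so they are pairwise disjoint closed immersions into $Z_\Omega$. Hence $\A_Z\otimes_R\Omega$ maps onto $\bigoplus_iz_{i*}z_i^*\A_R$. By (a) and (c), $N\otimes_R\Omega$ maps onto the direct sum of the fibers of $\E$ at the $z_i$. These fibers are nonzero, by Step 1 and Nakayama's lemma. Therefore
\begin{equation}\label{eq:count}
\#Z(\Omega)\le\dim_\Omega N\otimes_R\Omega<\infty.
\end{equation}

If a prime $\mathfrak p$ of $R$ lies in the image of $Z$, then $Z$ has an $\Omega$-point over $\mathfrak p$ for some $\Omega$, and \eqref{eq:count} gives $N\otimes_Rk(\mathfrak p)\ne0$. If $\mathfrak p$ is not in the image, then $\A_Z\otimes_Rk(\mathfrak p)=0$, and (a) gives $N\otimes_Rk(\mathfrak p)=0$. So the image of $Z$ is the support of $N$, which is closed. As $V$, $R$ and $Z$ were arbitrary, $\beta$ is universally closed.

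\emph{Step 4: the fibers.} Let $R$ be a field, and let $Z=W\times_Y\Spec R$. Choose a surjective chart $Z'\to Z$. It is quasi-finite, so \eqref{eq:count} shows that $Z'(\Omega)$ is finite for every $\Omega$. Taking $\Omega$ large, we see that $Z'$ has finitely many points and that their residue fields are algebraic over $R$. Thus $Z'$ is finite and discrete, and so is $Z$. By (F2), $Z$ is a scheme, and hence affine. Since $\beta$ is separated, (F4) completes the proof.
\end{proof}

\section{Frobenius bimodules over algebraic spaces}

In this section we identify the biprojective functors $\Mod\A\to\Mod\B$. We first construct duals.

Let $\E$ be a kernel of finite type such that $\beta$ is affine and each $\E(X\times V)$ is finitely generated projective over $\B(V)$. Then $\HOM_\B(\beta_*\E,\B)$ is a quasi-coherent $\beta_*\O_W$-module, so it defines a $\B,\A$-kernel $\E^\vee$. This \emph{right dual} is of finite type. It has the same support as $\E$, because $\beta_*\E$ is its own double dual. Under the symmetric hypotheses, the \emph{left dual} ${}^\vee\E$ is defined by $\alpha_*({}^\vee\E)=\HOM_\A(\alpha_*\E,\A)$.

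\begin{lemma}\label{dual}
When $\E^\vee$ is defined, $-\otimes_\B\E^\vee$ is right adjoint to $-\otimes_\A\E$. When ${}^\vee\E$ is defined, $-\otimes_\B{}^\vee\E$ is left adjoint to $-\otimes_\A\E$.
\end{lemma}

\begin{proof}
Put $\mathcal C=\beta_*\alpha^*\A$. Since $\beta$ is affine, $-\otimes_\A\E$ is the composite
\[\Mod\A\xrightarrow{\ \alpha^*\ }\Mod\alpha^*\A\simeq\Mod\mathcal C\xrightarrow{\ -\otimes_{\mathcal C}\beta_*\E\ }\Mod\B.\]
The two arrows have right adjoints $\alpha_*$ and $\HOM_\B(\beta_*\E,-)\cong-\otimes_\B\beta_*\E^\vee$. Their composite is $-\otimes_\B\E^\vee$. For the second statement, apply the first to ${}^\vee\E$, whose right dual is $\E$.
\end{proof}

\begin{prop}\label{onesided}
Let $F:\Mod\A\to\Mod\B$ be an exact functor with a cocontinuous right adjoint $G$. Then $\E=\E_F$ is a sheaf bimodule, locally projective on the right.
\end{prop}

\begin{proof}
By Lemma \ref{kernel}, $F\cong-\otimes_\A\E$.

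\emph{Step 1: $\beta$ is affine.} Let $C$ be an $\A$-module of finite type, and write $F(C)$ as the directed union of its submodules $N_\lambda$ of finite type. The unit $C\to GF(C)=\bigcup G(N_\lambda)$ factors through some $G(N_\lambda)$. By adjunction, the identity of $F(C)$ factors through $N_\lambda$. So $F(C)$ is of finite type, and Theorem \ref{support} applies.

\emph{Step 2: projectivity.} For a chart $V$, the scheme $W_V=W\times_YV$ is affine, so the projection $a:W_V\to X$ is an affine morphism. Put $P=\E(X\times V)$ and $D=\Gamma(W_V,a^*\A)$. Then $F(M)(V)=\Gamma(W_V,a^*M)\otimes_DP$. Passing to right adjoints gives
\[Gv_*\cong a_*\Hom_{\B(V)}(P,-).\]
The left side is cocontinuous, while $a_*$ is cocontinuous and reflects isomorphisms. Hence $\Hom_{\B(V)}(P,-)$ is cocontinuous, which means that $P$ is finitely generated projective. Lemma \ref{dual} now gives $G\cong-\otimes_\B\E^\vee$.

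\emph{Step 3: $\alpha$ is affine.} Fix a chart $U$ and put $Z=W\times_XU$. We must show that $Z$ is affine. The projection $b:Z\to Y$ is affine. Let $\mathcal P=\E^\vee|_Z$, a sheaf of finite type with zero annihilator. For a $\B$-module $N$ write $N'=b^*N\otimes_{b^*\B}\mathcal P$, so that $G(N)(U)=\Gamma(Z,N')$.

Choose a surjective chart $V$ of $Y$, with $(n+1)$-fold fiber powers $v_n:V_n\to Y$. The complex
\[0\to N\to v_{0*}v_0^*N\to v_{1*}v_1^*N\to\cdots\]
is exact, and stays exact under $G(-)(U)$. Since $v_n$ is affine, we have $G(v_{n*}v_n^*N)(U)=\Gamma(Z\times_YV_n,N')$. So the resulting complex is the augmented \v Cech complex of $N'$ for the chart $Z\times_YV\to Z$. Hence $H^q(Z,N')=0$ for all $q>0$.

Suppose that $Z$ is not affine. By (F3) there is a largest $d$ such that $H^d(Z,-)$ is nonzero on quasi-coherent sheaves, and $d>0$. The functor $H^d(Z,-)$ is right exact. Given a quasi-coherent sheaf $M$ on $Z$, take $N=b_*M\otimes_{\O_Y}\B$. Then $N'=b^*b_*M\otimes_{\O_Z}\mathcal P$ maps onto $M\otimes_{\O_Z}\mathcal P$, because $b$ is affine. So $H^d$ vanishes on every quotient of every $M\otimes_{\O_Z}\mathcal P$. By Lemma \ref{gruson} it vanishes on all quasi-coherent sheaves, a contradiction.
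\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\A$ and $\B$ be module-finite quasi-coherent algebras on quasi-compact separated algebraic spaces $X$ and $Y$.
\begin{enumerate}
\item The assignment $\E\mapsto-\otimes_\A\E$ is an equivalence from the category of sheaf bimodules that are locally projective on each side to the category of biprojective functors $\Mod\A\to\Mod\B$.
\item The support of such an $\E$ is integral over $X$ and over $Y$. It is finite over either of them that is noetherian.
\item A functor $\Mod\A\to\Mod\B$ is Frobenius if and only if it is isomorphic to $-\otimes_\A\E$ for such an $\E$ with ${}^\vee\E\cong\E^\vee$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\E$ be locally projective on each side. Lemma \ref{dual} provides both adjoints of $-\otimes_\A\E$, and the right adjoint is cocontinuous because $\alpha$ is affine. Full faithfulness is Lemma \ref{kernel}(3).

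Conversely, let $F$ be biprojective. It is exact, so by Proposition \ref{onesided} it is given by a sheaf bimodule $\E$ that is locally projective on the right. For a chart $U$, let $b:Z=W\times_XU\to Y$ be as above and put $Q=\E(U\times Y)$. Since $Z$ is affine,
\[F(u_*P)=b_*(P\otimes_{\A(U)}Q).\]
Now $Fu_*$ preserves limits, and $b_*$ preserves limits and reflects isomorphisms. So $-\otimes_{\A(U)}Q$ preserves kernels and products. Thus $Q$ is flat and finitely presented, hence finitely generated projective.

(2) The ring $\O(Z)$ acts faithfully on the finitely generated $\O(U)$-module $Q$. By the Cayley--Hamilton theorem it is integral over $\O(U)$. If $\O(U)$ is noetherian, then $\O(Z)\subseteq\End_{\O(U)}(Q)$ is finite over it. The same argument applies over $Y$.

(3) A Frobenius functor is a biprojective functor whose two adjoints are isomorphic. Apply (1), Lemma \ref{dual} and Lemma \ref{kernel}(3).
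\end{proof}

\begin{remark}
``Integral'' cannot be replaced by ``finite'' in general. Let $R=\Q[x_1,x_2,\dots]$, and let $\delta$ be the derivation with $\delta(x_i)=x_i$. Let $R$ act on $R[\epsilon]/(\epsilon^2)$ on the left by inclusion and on the right through $r\mapsto r+\epsilon\delta(r)$. This bimodule is free of rank two on each side. Its support has coordinate ring $R\oplus\epsilon\,(x_1,x_2,\dots)$, which is not finite over $R$.
\end{remark}

\section{Applications and a counterexample}

We begin with the setting of \cite[Section 6]{Pa}. Part (1) below answers the question raised there. Part (2) extends the description of right localizing bimodules in \cite[Theorem 5.9]{Pa}, in the case of schemes, to all Frobenius bimodules: a finite correspondence takes the place of the continuous map. We write $I(x)$ for the indecomposable injective sheaf attached to a point $x$.

\begin{cor}
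Let $X$ and $Y$ be separated noetherian schemes, and let $F:\QCoh X\to\QCoh Y$ be Frobenius.
\begin{enumerate}
\item $F\cong\beta_*(\alpha^*(-)\otimes\E)$, where $W\subseteq X\times Y$ is finite over $X$ and $Y$, and $\E$ is a coherent sheaf with support $W$. The sheaves $\alpha_*\E$ and $\beta_*\E$ are locally free, and ${}^\vee\E\cong\E^\vee$.
\item For $x\in X$ we have $F(I(x))\cong\bigoplus_{y\in\beta(\alpha^{-1}x)}I(y)^{m_y}$, with $0<m_y<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is a special case of Theorem \ref{main}.

For (2), let $D=(\alpha_*\O_W)_x$ and $Q=(\alpha_*\E)_x$. Then $F(I(x))$ is the direct image from $\Spec D$ of the artinian $D$-module $N=I(x)_x\otimes_{\O_{X,x}}Q$. So $N=\bigoplus_{w\in\alpha^{-1}x}N_w$, with $N_w$ artinian over $\O_{W,w}$. Each $N_w$ is nonzero, since $N$ contains $k(x)\otimes Q$ and $Q$ is faithful and finitely generated over $D$.

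Let $y=\beta(w)$. Every element of $N_w$ is killed by a power of $\mathfrak m_y$. The elements killed by $\mathfrak m_y$ form an artinian module over the finite $k(y)$-algebra $\O_{W,w}/\mathfrak m_y\O_{W,w}$, so they form a finite-dimensional space. Finally, $F$ preserves injectives because its left adjoint is exact. Thus the direct image of $N_w$ is a nonzero finite sum of copies of $I(y)$.
\end{proof}

Call $\A$ \emph{central} if $\O(U)$ maps isomorphically onto the center of $\A(U)$ for every chart $U$. The next result extends the Morita theorem of \cite{BD} from noetherian schemes to our setting. For structure sheaves, it also gives the description of autoequivalences in \cite{CG} without the flatness assumed there.

\begin{cor}
Let $\A$ and $\B$ be central. Every equivalence $F:\Mod\A\to\Mod\B$ has the form $f_*(-\otimes_\A\mathcal P)$, for an isomorphism $f:X\to Y$ and an $\O_X$-central $\A,f^*\B$-bimodule $\mathcal P$ on $X$.
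\end{cor}

\begin{proof}
Let $\E$ be the sheaf bimodule of $F$. It suffices to show that $\alpha$ and $\beta$ are isomorphisms. For a chart $U$, the ring $\O(W\times_XU)$ acts faithfully on $F(u_*\A(U))$ and commutes with the left action of $\A(U)$. As $F$ is fully faithful, it acts in the same way on $u_*\A(U)$.

The graph of $u$ is a closed immersion, so the $\O(U)$-linear endomorphisms of $u_*\A(U)$ are the left multiplications by elements of $\A(U)$. We obtain an injective $\O(U)$-algebra map from $\O(W\times_XU)$ to the center $\O(U)$ of $\A(U)$. Hence $\alpha$ is an isomorphism. The inverse of $F$ is given by $\E^\vee$, which has the same support, so $\beta$ is an isomorphism too.
\end{proof}

The main theorem also gives information when one of the two spaces is arbitrary. Biprojective functors are closed under composition, so the sheaf $\A,\A$-bimodules of Theorem \ref{main} form a monoidal category acting on $\Mod\A$.

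\begin{cor}\label{monadic}
Let $(F,G)$ be a Frobenius bimodule from $\Mod\A$ to any Grothendieck category $\mathcal G$, with $G$ faithful. Then $\mathcal G$ is equivalent to the category of modules in $\Mod\A$ over an algebra in this monoidal category.
\end{cor}

\begin{proof}
The monad $GF$ is a Frobenius functor, so by Theorem \ref{main} it is tensoring with such an algebra. The functor $G$ is exact and faithful, hence monadic by Beck's theorem.
\end{proof}

Without separatedness, even the identity functor can fail to be a sheaf bimodule. One might hope to repair this by allowing $W\to X\times Y$ to be something other than a closed immersion. The following example rules that out.

\begin{example}
Let $R=\Q[[t]]$ and $K=\Q((t))$. Let $X$ be two copies $X_1,X_2$ of $\Spec R$ glued along $\Spec K$, with closed points $0_1,0_2$. A quasi-coherent sheaf $M$ consists of $R$-modules $M_1,M_2$ with a common localization $M_K$. Given four distinct lines $L_{ij}$ ($i,j=1,2$) in a two-dimensional $\Q$-vector space $H$, define an endofunctor $\Phi_L$ of $\QCoh X$ by
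\[\Phi_L(M)_j=(M_1\otimes L_{1j})\oplus(M_2\otimes L_{2j}),\qquad\Phi_L(M)_K=M_K\otimes H.\]

A morphism $\Phi_L(M)\to N$ is a map $\phi:M_K\otimes H\to N_K$ together with maps $M_i\otimes L_{ij}\to N_j$ that induce the restrictions of $\phi$. Put $\bar\jmath=3-j$ and $L'_{ji}=L_{i\bar\jmath}^\perp\subset H^*$. The decomposition $H^*=L'_{1i}\oplus L'_{2i}$ is dual to $H=L_{i1}\oplus L_{i2}$, so the same data describe a morphism $M\to\Phi_{L'}(N)$. Thus $\Phi_L\dashv\Phi_{L'}\dashv\Phi_{L''}$, where $L''_{ij}=L_{\bar\imath\bar\jmath}$. Let $L_{11},L_{22},L_{12},L_{21}$ have slopes $1,-1,2,-2$. A reflection carries $L$ to $L''$, so $\Phi_L$ is Frobenius.

Suppose that $\Phi_L\cong\beta_*(\alpha^*(-)\otimes\mathcal N)$, with $\alpha,\beta:W\to X$ finite and $\mathcal N$ quasi-coherent. The finite $R$-algebra $\O(\beta^{-1}X_j)$ is a product of local rings, and $\alpha$ sends each of its closed points to $0_1$ or $0_2$. Let $e_j$ be the idempotent of the factors whose closed point goes to $0_1$. It acts on $\mathcal N(\beta^{-1}X_j)\cong R\otimes H$.

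Let $P$ be the direct image of $\O_{X_1}$, so that $P_1=R$ and $P_2=K$. Consider the elements of $\Phi_L(\O_X)_j=R\otimes H$ that become divisible by all powers of $t$ in $\Phi_L(P)_j$. By the definition of $\Phi_L$, they form $R\otimes L_{2j}$. But $\Phi_L(P)_j\cong\mathcal N(\alpha^{-1}X_1\cap\beta^{-1}X_j)$ is the direct sum of $e_j(R\otimes H)$ and a module on which $t$ is invertible. So these elements also form the kernel of $e_j$. Using $X_2$ in place of $X_1$, we find that the image of $e_j$ is $R\otimes L_{1j}$.

Both $e_1$ and $e_2$ act on $K\otimes H$ through the commutative ring $\O(\beta^{-1}\Spec K)$. So the projections onto $L_{1j}$ along $L_{2j}$, for $j=1,2$, commute. This is impossible for four distinct lines.\qed
\end{example}

\section{Gluing Frobenius bimodules}

In this section $X$ and $Y$ are arbitrary spaces, and we use the terminology of \cite{Sm}. A localizing subcategory $S$ of $\Mod X$ determines a \emph{weakly open subspace} $U$. We take $\Mod U\simeq\Mod X/S$ to be the full subcategory of kernels of maps between $S$-torsionfree injectives. Restriction $M\mapsto M|_U$ is exact as a functor to $\Mod U$, and $M\to M|_U$ has kernel and cokernel in $S$.

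The intersection $U\cap U'$ corresponds to the localizing subcategory $S\vee S'$ generated by $S$ and $S'$. An injective is torsionfree for $S\vee S'$ if and only if it is torsionfree for both, so $\Mod(U\cap U')=\Mod U\cap\Mod U'$. The subspace $U$ is \emph{open} if $S$ is generated by a class closed under subquotients, sums and products. Subspaces $U_i$ form a \emph{cover} if $\bigcap S_i=0$. We write $U_{ij}=U_i\cap U_j$, and similarly for more indices.

Even for a cover by two affine open sets, Frobenius functors that agree on the overlap need not glue to a Frobenius functor.

\begin{example}\label{double}
Let $f:\mathbb P^1_{\mathbb C}\to\mathbb P^1_{\mathbb C}$ be the map $z\mapsto z^2$. Let $V_1,V_2$ be the standard cover, and put $U_i=f^{-1}V_i$. The extension $\mathbb C[z^2]\subset\mathbb C[z]$ is Frobenius. So $(f_*,f^*)$ is a right localizing Frobenius $U_i,V_i$-bimodule with both functors faithful, and these two pairs of functors agree on the overlap.

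Suppose that a Frobenius functor $F$ satisfies $F(-)|_{V_i}\cong f_*(-)|_{V_i}$ for $i=1,2$. By Lemma \ref{kernel}, its kernel is a line bundle $\mathcal L$ on the graph of $f$, and $F\cong f_*(-\otimes\mathcal L)$. The left and right adjoints of $F$ send $\O$ to $\mathcal L^{-1}$ and to $\omega_f\otimes\mathcal L^{-1}$. These are not isomorphic, as $\omega_f$ has degree $2$. So no such $F$ exists.\qed
\end{example}

Thus the agreement on the overlap required in \cite[Theorem 8.3]{Pa} has to include the adjunctions as well as the functors. Theorem \ref{gluing} gives the exact condition. We first describe the covers to which it applies.

\begin{defn}
Let $\{U_i:i\in I\}$ be a cover of $X$. For finite $J\subseteq I$ put $S^J=\bigcap_{i\in J}S_i$. A module $C$ is \emph{$J$-small} if $\Hom(C,N)=0$ for all $N\in S^J$, and \emph{small} if it is $J$-small for some finite $J$. The cover is \emph{stable} if each $S_i$ is closed under injective envelopes. It is \emph{admissible} if it is stable and every module is a sum of small submodules.
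\end{defn}

Stability is also assumed in \cite[Section 8]{Pa}.

\begin{lemma}\label{open}
A stable cover is admissible in each of the following cases.
\begin{enumerate}
\item It is finite.
\item The $U_i$ are open and $\Mod X$ is locally finitely generated (for example, noetherian).
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) we have $S^I=0$, so every module is small.

In case (2), let $Z_i$ be a class that generates $S_i$ and is closed under subquotients and products. Let $C$ be finitely generated, and let $C_i$ be its smallest submodule with $C/C_i\in Z_i$. Then $C/\sum_iC_i$ lies in every $S_i$, so it is zero. Hence $C=\sum_{i\in J}C_i$ for some finite $J$.

If $C$ is not $J$-small, it has a simple quotient $N\in S^J$. For $i\in J$ we must have $N\in Z_i$. Otherwise the injective hull of $N$ would receive no nonzero map from $Z_i$, and hence none from $S_i$. So $C\to N$ kills each $C_i$ with $i\in J$, which is absurd.
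\end{proof}

\begin{notation}\label{data}
Let $\{U_i\}$ and $\{V_i\}$ be covers of $X$ and $Y$ with the same index set and with localizing subcategories $S_i$ and $T_i$. Let $(F_i,G_i)$ be a Frobenius $U_i,V_i$-bimodule. Assume that $F_i$ takes modules vanishing on $U_{ij}$ to modules vanishing on $V_{ij}$, and that $G_i$ does the reverse. Since these functors are exact and cocontinuous, the same then holds for all finite intersections. By the universal property of quotient categories, $F_i$, $G_i$ and any adjunction between them restrict to these intersections.

Suppose given isomorphisms $\varphi_{ij}:F_j|_{U_{ij}}\to F_i|_{U_{ij}}$, with $\varphi_{ij}\varphi_{jk}=\varphi_{ik}$ on $U_{ijk}$. Fix adjunctions $a_i:F_i\dashv G_i$. There is a unique isomorphism $\rho_{ij}:G_j|_{V_{ij}}\to G_i|_{V_{ij}}$ such that $(\varphi_{ij},\rho_{ij})$ carries $a_j$ to $a_i$. In the same way, a choice of adjunctions $b_i:G_i\dashv F_i$ determines isomorphisms $\lambda_{ij}:G_j|_{V_{ij}}\to G_i|_{V_{ij}}$.
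\end{notation}

The vanishing conditions hold in the situation of \cite[Theorem 8.3]{Pa}.

\begin{thm}\label{gluing}
Keep Notation \ref{data}, and assume that both covers are admissible.
\begin{enumerate}
\item There is a functor $F:\Mod X\to\Mod Y$, unique up to isomorphism, with isomorphisms $F(-)|_{V_i}\cong F_i(-|_{U_i})$ that induce the $\varphi_{ij}$. It is biprojective.
\item $F$ is Frobenius if and only if the $b_i$ can be chosen so that $\lambda_{ij}=\rho_{ij}$ for all $i,j$.
\item Suppose that $(F,G)$ is Frobenius. If every $(F_i,G_i)$ is right localizing, then so is $(F,G)$. If every $F_i$ is faithful, then so is $F$, and likewise for $G$.
\end{enumerate}
\end{thm}

The proof rests on a descent statement. Let $\Des$ be the category of families $M_i\in\Mod U_i$ with isomorphisms $M_j|_{U_{ij}}\cong M_i|_{U_{ij}}$ satisfying the cocycle condition. Descent for finite covers belongs to the classical theory of compatible localizations; see \cite[Chapitre VI]{Ga}, and \cite[Section 2]{LV} with the references given there. The point here is the passage to infinite covers.

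\begin{prop}\label{descent}
For an admissible cover, the restriction functor $\Mod X\to\Des$ is an equivalence.
\end{prop}

\begin{proof}
Given an object of $\Des$, write $M_{ij}$ for the common restriction of $M_i$ and $M_j$. For $J\subseteq I$, let $M^J$ be the equalizer in $\Mod X$ of
\[\prod_{i\in J}M_i\rightrightarrows\prod_{i,j\in J}M_{ij}.\]
Then $M=M^I$ is the inverse limit of the $M^J$ with $J$ finite, and $(M_i)\mapsto M$ is right adjoint to restriction. Restriction reflects isomorphisms, so it suffices to show that the counit is invertible. That is, for each $l$, the projection $p:M\to M_l$ must have kernel and cokernel in $S_l$. From now on $J$ is finite.

\emph{Step 1.} If $U'$ is weakly open and $N\in\Mod U'$, then $N|_{U_l}=N|_{U_l\cap U'}$. Indeed, write $N$ as the kernel of a map $E^0\to E^1$ of $S'$-torsionfree injectives. By stability, the $S_l$-torsion submodule of $E^k$ is injective, and $E^k|_{U_l}$ is a complementary summand. So $N|_{U_l}$ lies in $\Mod U'$ as well as in $\Mod U_l$, which proves the claim.

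\emph{Step 2.} Let $l\in J$. By Step 1, exactness of restriction and the cocycle condition, $M^J|_{U_l}$ is the equalizer of
\[\prod_{i\in J}M_l|_{U_{il}}\rightrightarrows\prod_{i,j\in J}M_l|_{U_{ijl}}.\]
Projection to the factor $i=l$ identifies this with $M_l$. So $M^J\to M_l$ has kernel and cokernel in $S_l$. It follows that $M^{J'}\to M^J$ has kernel and cokernel in $S^J$, for every finite $J'\supseteq J$.

\emph{Step 3.} Let $C$ be $J$-small. Since $S^J$ is closed under injective envelopes, every subquotient of $C$ is $J$-small, and $\Ext^1(C,N)=0$ for $N\in S^J$. By Step 2, $\Hom(C,M^{J'})\to\Hom(C,M^J)$ is bijective. Passing to the limit gives
\begin{equation}\label{eq:small}
\Hom(C,M)\cong\Hom(C,M^J).
\end{equation}

\emph{Step 4.} Let $C\subseteq\ker p$ be $J$-small. We may enlarge $J$ so that $l\in J$. The kernel of $C\to M^J$ is $J$-small, so it is zero by \eqref{eq:small}. Thus $C$ embeds in $K=\ker(M^J\to M_l)$, which lies in $S_l$. As $\ker p$ is a sum of small submodules, it lies in $S_l$.

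Now let $C\subseteq M_l$ be $J$-small, with $l\in J$, and let $P$ be its preimage in $M^J$. Choose $P'\subseteq P$ maximal with $P'\cap K=0$. Then $P/P'$ is an essential extension of $K$, so it lies in $S_l$. Together with Step 2, this shows that $P'$ embeds in $C$ with cokernel in $S_l$. In particular $P'$ is $J$-small, so $P'\to M^J$ lifts to $M$ by \eqref{eq:small}. Hence the image of $C$ in the cokernel of $p$ is a quotient of $C/P'$. The cokernel of $p$ is the sum of such images, so it lies in $S_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gluing}]
(1) By Proposition \ref{descent}, we may replace $\Mod X$ and $\Mod Y$ by their categories of descent data. The family $(F_i,\varphi_{ij})$ defines a functor $F$ between these, and any functor with the stated property is isomorphic to it.

By their uniqueness, the $\rho_{ij}$ satisfy the cocycle condition, and so do the $\lambda_{ij}$. Thus $(G_i,\rho_{ij})$ and $(G_i,\lambda_{ij})$ define functors $G$ and $L$. By the definition of $\rho_{ij}$, the units and counits of the $a_i$ are morphisms of descent data. They satisfy the triangle identities, so $F\dashv G$. Likewise $L\dashv F$. The functor $G$ is cocontinuous, because the $G_i$ and the restriction functors are, and the latter jointly reflect isomorphisms.

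(2) If $\lambda_{ij}=\rho_{ij}$ for all $i,j$, then $L=G$. Conversely, an isomorphism $L\to G$ restricts to automorphisms $\theta_i$ of $G_i$ with $\theta_i\lambda_{ij}=\rho_{ij}\theta_j$. Transporting $b_i$ along $\theta_i$ replaces $\lambda_{ij}$ by $\theta_i\lambda_{ij}\theta_j^{-1}=\rho_{ij}$.

(3) Faithfulness is clear, since a module that vanishes on a cover is zero. Let $T$ be a localizing subcategory of $\Mod Y$, and let $N\in T$. Since $F_iG_i$ preserves $(T\vee T_i)/T_i$, we have $FG(N)\in T\vee T_i$ for all $i$. Let $N'$ be the quotient of $FG(N)$ by its $T$-torsion submodule. Every nonzero submodule of $N'$ has a nonzero submodule in $T$ or in $T_i$, and therefore in $T_i$. So $N'$ is an essential extension of a module in $T_i$, and $N'\in T_i$ by stability. This holds for all $i$, so $N'=0$ and $FG(N)\in T$.
\end{proof}

\begin{remark}
For a countable stable cover $U_1,U_2,\dots$ of a locally finitely generated space, admissibility is also necessary for Proposition \ref{descent}. If a finitely generated module $C$ is not small, choose nonzero maps $f_n:C\to N_n$ with $N_n\in S_1\cap\dots\cap S_n$. On each $U_i$ almost all $N_n$ vanish, so the $f_n$ define a morphism of descent data from $C$ to $\bigoplus N_n$. It cannot come from $\Mod X$, because $C$ is finitely generated.
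\end{remark}

Our last example shows that gluing fails for general stable weakly open covers of noetherian spaces. This is so even when the adjunctions agree and one asks only for a bimodule with the right isomorphism class on each piece.

\begin{example}
Let $R=\Z[\epsilon]/(\epsilon^2)$ and $\Mod X=\Mod Y=\Mod R$. For each prime $p$, let $\Mod U_p=\Mod V_p=\Mod R_{(p)}$. This cover is stable because $R$ is commutative and noetherian. The overlap of any two distinct pieces is $\Mod(R\otimes\Q)$.

Let $\Lambda$ be a finite free $\Z_{(p)}$-module with an automorphism $g$. Define an endofunctor of $\Mod R_{(p)}$ by $M\mapsto M\otimes\Lambda$, with $\epsilon$ acting as $\epsilon\otimes g$. Composition of these functors corresponds to the tensor product of pairs $(\Lambda,g)$. So evaluation and coevaluation make the functor of the dual pair both a left and a right adjoint. For $\Lambda\neq0$ both functors are faithful. The bimodule is right localizing, since any $M\otimes\Lambda$ is an extension of finite sums of copies of $M/M\epsilon$ and $M\epsilon$.

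Define $g$ on $\Q^2$ by $ge_1=e_1$ and $ge_2=e_1+e_2$. Let $F_p$ be the functor attached to $\Lambda_p=\Z_{(p)}e_1\oplus\Z_{(p)}pe_2$. On every overlap, $F_p$ and its two adjunctions become those attached to $(\Q^2,g)$. So the condition in Theorem \ref{gluing}(2) holds.

Suppose that a Frobenius functor $-\otimes_RP$ restricts to a functor isomorphic to $F_p$ for each $p$. Then $P$ is a free abelian group of finite rank, and $P_{(p)}\cong R_{(p)}\otimes\Lambda_p$ as bimodules. On $P_{(p)}$, the endomorphism $d(x)=x\epsilon-\epsilon x$ of $P$ becomes $\epsilon\otimes(g-1)$. This is nonzero, and it is divisible by $p$ because $(g-1)\Lambda_p\subseteq p\Lambda_p$. So $d$ is a nonzero integer matrix divisible by every prime, a contradiction.\qed
\end{example}

\appendix
\section{Faithful sheaves of finite type}

For affine schemes the following lemma is a theorem of Gruson; see \cite[Theorem 4.1]{Va}. Some care is needed to globalize it, because $\HOM(\mathcal P,-)$ need not preserve quasi-coherence when $\mathcal P$ is only of finite type.

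\begin{lemma}\label{gruson}
Let $Z$ be a quasi-compact algebraic space, and let $\mathcal P$ be a quasi-coherent sheaf of finite type with zero annihilator. Every quasi-coherent sheaf $M$ has a finite filtration whose slices are quotients of sheaves $M'\otimes\mathcal P$ with $M'$ quasi-coherent.
\end{lemma}

\begin{proof}
Let $\mathcal I_0\subseteq\mathcal I_1\subseteq\cdots$ be the Fitting ideals of $\mathcal P$. Then $\mathcal I_0=0$, since it annihilates $\mathcal P$, and $\mathcal I_r=\O_Z$ for large $r$. The slice $\mathcal I_rM/\mathcal I_{r-1}M$ is a quotient of $M\otimes\mathcal I_r/\mathcal I_{r-1}$. So it suffices to write $\mathcal I_r/\mathcal I_{r-1}$, for $r\ge1$, as a quotient of $\mathcal D\otimes\mathcal P^{\otimes r}$ with $\mathcal D$ quasi-coherent. Fitting ideals commute with base change, so after passing to a closed subspace we may assume that $\mathcal I_{r-1}=0$.

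On a chart $\Spec R$, let $P$ be the module of sections of $\mathcal P$. Choose a surjection $\pi:R^n\to P$ with $n\ge r$, and let $K$ be its kernel. For $k_1,\dots,k_{n-r}\in K$, the formula
\[(\pi x_1,\dots,\pi x_r)\longmapsto\det(k_1,\dots,k_{n-r},x_1,\dots,x_r)\]
defines an $r$-linear form on $P$, because the minors of size $n-r+1$ formed from $K$ vanish. Let $D$ be the $R$-span of these forms. Their values generate the $r$th Fitting ideal.

The module $D$ does not depend on $\pi$. Indeed, adjoining a generator replaces $K$ by $K\oplus Re_{n+1}$, after a change of basis of determinant one, and this leaves the span unchanged. Any two generating sets can be compared with their union. Moreover, $D$ is the image of $\bigwedge^{n-r}K\to\Hom_R((R^n)^{\otimes r},R)$, so its formation commutes with flat base change. The modules $D$ therefore define a quasi-coherent sheaf $\mathcal D$, and evaluation maps $\mathcal D\otimes\mathcal P^{\otimes r}$ onto $\mathcal I_r$.
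\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} I. Burban and Yu. Drozd, \emph{Morita theory for non-commutative noetherian schemes}, arXiv:1911.01242.

\bibitem{CG} J. Calabrese and M. Groechenig, \emph{Moduli problems in abelian categories and the reconstruction theorem}, Algebr. Geom. \textbf{2} (2015); arXiv:1310.6600.

\bibitem{CS} A. Canonaco and P. Stellari, \emph{Twisted Fourier--Mukai functors}, Adv. Math. \textbf{212} (2007); arXiv:math/0605229.

\bibitem{Ga} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962).

\bibitem{LV} W. Lowen and M. Van den Bergh, \emph{On compact generation of deformed schemes}, arXiv:1202.2234.

\bibitem{Ny} A. Nyman, \emph{The Eilenberg--Watts theorem over schemes}, J. Pure Appl. Algebra \textbf{214} (2010); arXiv:0902.4886.

\bibitem{Pa} C. J. Pappacena, \emph{Frobenius bimodules between noncommutative spaces}, arXiv:math/0304386.

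\bibitem{Pe} F. Peng, \emph{Equivalences of derived categories of sheaves on tame stacks}, arXiv:2405.19676.

\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).

\bibitem{Ry} D. Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra \textbf{422} (2015); arXiv:0904.0227.

\bibitem{Sm} S. P. Smith, \emph{Subspaces of non-commutative spaces}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{stacks.math.columbia.edu}.

\bibitem{VdB} M. Van den Bergh, \emph{Non-commutative $\mathbb P^1$-bundles over commutative schemes}, Trans. Amer. Math. Soc. \textbf{364} (2012); arXiv:math/0102005.

\bibitem{Va} W. V. Vasconcelos, \emph{Divisor theory in module categories}, North-Holland, 1974.

\end{thebibliography}

\end{document}
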